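\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title{Colour Flow Evolution at All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the colour flow matrix elements of soft gluon evolution for any number of loops, emitted gluons and hard partons. To all orders in the coupling, the order $1/N^p$ of the soft anomalous dimension is fixed by processes with at most $p+1$ colour lines. A transition made of $d$ swaps in $c$ disjoint cycles needs $d+2(c-1)$ loops and is suppressed by as many powers of $1/N$. Both bounds are optimal at the level of colour structures. The evolution operator obeys a similar cluster expansion, and $2\times2$ problems fix its diagonal elements and the non-degenerate eigenvalues through order $1/N^2$. We list all colour structures for gluon evolution at next-to-next-to-leading order and apply them to the massless three-loop anomalous dimension. Its colour-diagonal elements are sums over single dipoles through two loops, and cease to be so at three.
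\end{abstract}

\section{Introduction}

Non-global observables \cite{DS,BMS} resolve the colour state of many partons, and their resummation beyond the large-$N$ limit requires amplitudes to be evolved in colour space. The colour flow basis suits this task because the one-loop anomalous dimension is sparse in it and its powers of $1/N$ are explicit \cite{P13,AM}. Monte Carlo solutions of the evolution have been built on these two properties \cite{DFP,FPT}.

Pl\"atzer and Ruffa \cite{PR} took this programme to the second order. They translated the two-loop and one-loop/one-emission diagrams into colour flows one at a time, wrote the loop integrals as sums over cuts, and found three-parton correlations in colour-diagonal elements. The second-order evolution was developed in \cite{CH,BRX,P22}, and a recent colour flow decomposition of its structures is given in \cite{BHS}. For the one-loop kernel, Haag and Pl\"atzer \cite{HP} have analysed the $1/N$ expansion of the evolution and of its spectrum. In basis-independent form more is known, including the three-loop soft anomalous dimension with at most one massive parton \cite{ADG,LS,GZ}, the two-loop soft current \cite{DHYZ} and the tree-level current for any number of gluons \cite{LLZ}. Three-loop matrices have been written out for four-parton processes \cite{Caola}, and the infrared poles of subleading-colour gluon amplitudes have been studied in \cite{NNS}. To our knowledge, the colour flow matrix elements at arbitrary multiplicity have not been given beyond the second order.

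Here we obtain them at every order. The number of partons which soft gluons can correlate grows with each loop. We show that at a fixed order in $1/N$ the number of correlated colour dipoles does not. For instance, the $1/N$ term of the anomalous dimension of any process is, to all loops, a single function which can be read off from $q\bar q q'\bar q'$ production. Our tools are non-abelian exponentiation \cite{GLSW,GSW,Vlad} and the topological counting of 't~Hooft and Veneziano \cite{tH,Ven}. The power of $N$ we find for a cluster of dipoles is the one familiar from meson vertices \cite{Wit} and from cumulants of invariant random matrices \cite{CMSS}. What we add are the exact matrix elements, their reconstruction from small processes, sharp loop thresholds, and the consequences for the evolution. We do not calculate new loop integrals.

Sec.~\ref{sec:setup} fixes the notation and recalls the exponentiation theorem. Sec.~\ref{sec:all} contains the general formula and the bounds which follow from it. In Sec.~\ref{sec:nnlo} we make the third order explicit, and in Sec.~\ref{sec:evol} we turn to the evolution operator. We conclude in Sec.~\ref{sec:out}. Two appendices contain the details of the colour algebra.

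\section{Soft gluon evolution, colour flows and webs}
\label{sec:setup}

\subsection{Colour flows}

We normalise the SU($N$) generators to $\tr t^at^b=\delta^{ab}$, with $[t^a,t^b]=if^{abc}t^c$. The conventional charges and structure constants are $\hat\T=\T/\sqrt2$ and $\hat f=f/\sqrt2$. Capital indices also run over $t^0=1/\sqrt N$, so that
\begin{equation}
t^A_{uv}\,t^A_{u'v'}=\delta_{uv'}\delta_{u'v}\ ,\qquad
t^a_{uv}\,t^a_{u'v'}=\delta_{uv'}\delta_{u'v}-\frac1N\,\delta_{uv}\delta_{u'v'}\ .
\label{fierz}
\end{equation}
An outgoing quark carries a colour line, an antiquark an anticolour line, and a gluon one of each. Incoming partons are included by crossing. The flow $|\sigma\rangle$ joins each of the $n$ colour lines $\alpha$ to the anticolour line $\sigma(\alpha)$. We call this connection the dipole $\alpha$, and write $\alpha=(i,j)$ if its colour end belongs to parton $i$ and its anticolour end to parton $j$.

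As in \cite{P13,PR}, $[\tau|\mathbf O|\sigma\rangle$ is the coefficient of $|\tau\rangle$ in $\mathbf O|\sigma\rangle$. It is unique for $N\ge n$, and the resulting identities hold for every $N$. We write $\tau=\sigma\rho$. Thus $\rho(\alpha)=\beta$ means that the colour end of $\alpha$ becomes connected to the anticolour end of $\beta$. The set of dipoles which $\rho$ moves is $\supp\rho$.

We regard a dipole as a unit matrix. A charge $\T^A$ multiplies it by $t^A$ from the left at the colour end, and by $-t^A$ from the right at the anticolour end. Emissions fit into the same language. For each emitted gluon $g$ we append to $\sigma$ a dipole joining the two lines of $g$, and let $\T_g^A$ act on its colour end only. This produces the matrix $t^A$ which represents the gluon. The set of appended dipoles is called $E$.

\subsection{Webs}

By a \emph{web} we mean an operator
\begin{equation}
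\sum_{i_1,\dots,i_r}\Omega_{i_1\dots i_r}\;n_f^q\,W^{a_1\dots a_r}\,
\big(\T_{i_1}^{a_1}\cdots\T_{i_r}^{a_r}\big)_+\ .
\label{web}
\end{equation}
Here $W$ is a connected colour graph with $r$ legs, built from structure constants and $q$ closed quark loops, and $(\cdots)_+$ is the average over all orderings. Hard parton labels may repeat, and at least one occurs. Each of the $s$ emitted gluons occurs exactly once. The coefficient $\Omega_{i_1\dots i_r}$ depends on the kinematics of the partons it names. It does not depend on $N$, on their representations or on the other partons. If $W$ has $L$ loops, quark loops included, it has $r-2+2L$ cubic vertices. The web is then of order $g_s^{2\ell+s}$, where
\begin{equation}
\ell+s=r-1+L\ .
\label{order}
\end{equation}

Let $\mathbf Z[J]$ be the expectation value of the Wilson lines of the hard partons, in the presence of a source $J$ for the emitted gluons. The exponentiation theorem \cite{GSW} states that $\ln\mathbf Z[0]$ is a sum of webs. Its replica proof \cite{GLSW,GSW} is unaffected by the source, as we briefly recall. In $R$ copies of the theory, the product of the $R$ Wilson lines of parton $i$ is $\exp(\Phi_i^a\T_i^a)$, where $\Phi_i$ is a series of nested commutators of fields. Hence $\mathbf Z^R$ is the symmetrised exponential of the cumulants of the $\Phi_i$. These are sums of connected graphs, with coefficients which are polynomials in $R$ and vanish at $R=0$. The term linear in $R$, which is $\ln\mathbf Z[J]$, is therefore linear in the cumulants.

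A commutator of webs is a sum of webs, because reordering their charges joins the two graphs by structure constants. So the soft anomalous dimension and the logarithm of the soft current $\mathbf Z[J]\mathbf Z[0]^{-1}$ are sums of webs. We denote their coefficients of $(\alpha_sN)^\ell g_s^s$ by $\G^{(\ell,s)}$, with $s=0$ for the anomalous dimension. The only property we use is that $N^\ell\G^{(\ell,s)}$ is a sum of webs obeying Eq.~(\ref{order}).

The hard partons may be massive or massless. In the massless case we omit the one-parton collinear terms, which are multiples of the identity. As in \cite{PR}, we leave out the emission of real soft quark pairs. Powers of $N$ are counted at fixed $\alpha_sN$ and $n_f/N$.

\section{Colour structures at all orders}
\label{sec:all}

For a permutation $\pi$ of the legs, let $\tr_\pi$ be the product of the traces $\tr(t^{A_x}t^{A_{\pi(x)}}\cdots)$ over its $b(\pi)$ cycles. We extend $W$ by zero to the index $A=0$. In App.~\ref{app:traces} we show that
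\begin{equation}
n_f^q\,W=\Big(\frac{n_f}{N}\Big)^{q}\sum_\pi\sum_{h\ge0}\kappa_{\pi,h}\,N^{L+1-b(\pi)-2h}\,\tr_\pi\ ,
\label{traces}
\end{equation}
with numbers $\kappa_{\pi,h}$, and that each $\pi$ which occurs has at most $L+1$ cycles of length two or more. It therefore suffices to know the action of
\begin{equation}
\mathbf O_\pi=\sum_{i_1,\dots,i_r}\Omega_{i_1\dots i_r}\,\tr_\pi\,
\big(\T_{i_1}^{A_1}\cdots\T_{i_r}^{A_r}\big)_+\ .
\end{equation}

\subsection{The action of a web on a colour flow}

Let $\xi_i$ be unit vectors in the space of parton labels. For a dipole $\alpha=(i,j)$ we define tensors $D_\alpha^{(u)}$ of rank $u$ by
\begin{equation}
\sum_{u\ge0}D^{(u)}_\alpha=e^{\xi_i}e^{-\xi_j}\ ,\qquad
D^{(u)}_\alpha=\sum_{v=0}^u\frac{(-1)^v}{(u-v)!\,v!}\;\xi_i^{\otimes(u-v)}\otimes\xi_j^{\otimes v}\ .
\label{D}
\end{equation}
For an emitted gluon we set $\xi_i=\xi_g$ and $\xi_j=0$.

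A \emph{distribution} $\mathcal D$ assigns the legs $1,\dots,r$ to ordered lists, one list for each dipole. The dipoles with non-empty lists form the \emph{cluster} $S$, and the first leg of a list is its \emph{head}. Let $\omega$ be the permutation which moves each leg cyclically to the next one in its list. To a distribution we attach three objects:
\begin{itemize}
\item $\Omega(\mathcal D)$ is $\Omega$ with the indices of each list contracted, in order, with the corresponding $D_\alpha^{(u)}$.
\item $\rho_{\mathcal D}$ is a permutation of $S$. It maps $\alpha$ to the dipole whose head is met first when $\omega\pi$ is applied repeatedly to the head of $\alpha$.
\item $z_{\mathcal D}$ is the number of cycles of $\omega\pi$ which contain no head.
\end{itemize}
Then
\begin{equation}
\boxed{\ \mathbf O_\pi|\sigma\rangle=\sum_{\mathcal D}\Omega(\mathcal D)\,N^{z_{\mathcal D}}\,|\sigma\rho_{\mathcal D}\rangle\ }
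\label{master}
\end{equation}

To derive this, note that symmetrised products are derivatives of $\exp(\sum_iX_i^A\T_i^A)$ at $X=0$. This exponential turns the dipole $(i,j)$ into the matrix $e^{X_i}e^{-X_j}$, where $X_i=X_i^At^A$. Differentiating gives a sum over distributions with weights $\Omega(\mathcal D)$, in which each dipole carries the ordered product of the generators in its list.

We now contract these generators with $\tr_\pi$. By Eq.~(\ref{fierz}), the row index of leg $x$ on its dipole equals the column index of leg $\pi(x)$ on its dipole. If $\pi(x)$ is not last in its list, that column index is the row index of $\omega\pi(x)$, and the index line continues. If it is last, the line leaves through the anticolour end of the dipole with head $\omega\pi(x)$. The colour end of a dipole is the row index of its head. So the open index lines realise $\rho_{\mathcal D}$, and the closed ones are the cycles without a head. This proves Eq.~(\ref{master}).

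\subsection{Dipole clusters}

Let $K_S(\rho)$ be the sum of all contributions to $\G^{(\ell,s)}|\sigma\rangle$ with cluster $S$ and permutation $\rho$. We call it a \emph{kernel}. It involves only the partons at the ends of the dipoles in $S$. Each cluster contains $E$, and $|S|\le r\le\ell+s+1$.

Define the \emph{subprocess} $S$ by keeping only the colour and anticolour lines of these dipoles. A gluon which keeps only one line becomes a quark or an antiquark with the same momentum. Let $\G_S$ be the operator for this subprocess. Finally, for a permutation $\rho$ of $S$ with $c$ cycles, fixed points included, set
\begin{equation}
w(S,\rho)=|S|+c-2\ .
\end{equation}

\paragraph{Result 1.} \emph{For all $\ell$, $s$ and $n$,}
\begin{align}
[\sigma\rho|\G^{(\ell,s)}|\sigma\rangle&=\sum_{S\supseteq E\cup\supp\rho}K_S(\rho)\ ,\label{cluster}\\
K_S(\rho)&=\sum_{E\cup\supp\rho\,\subseteq S'\subseteq S}(-1)^{|S|-|S'|}\,[\sigma\rho|\G^{(\ell,s)}_{S'}|\sigma\rangle\ ,\label{moebius}\\
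K_S(\rho)&=N^{\,s-w(S,\rho)}\sum_{h\ge0}N^{-2h}K_{S,h}(\rho)\ ,\label{power}
\end{align}
\emph{where the last sum is finite and the $K_{S,h}$ are polynomials in $n_f/N$ with $N$-independent coefficients. In particular, the order $N^{-p}$ is determined by subprocesses with at most $p+1$ hard colour lines.}

\medskip
Eq.~(\ref{cluster}) is a regrouping of Eq.~(\ref{master}). It holds with the same kernels in each subprocess, since $\Omega$ does not depend on representations or spectators. Inclusion and exclusion then gives Eq.~(\ref{moebius}).

For Eq.~(\ref{power}), let $m=|S|$ and $b=b(\pi)$. The cycles of $\omega\pi$ which contain a head correspond to the $c$ cycles of $\rho_{\mathcal D}$. The permutation $\omega$ is a product of $r-m$ transpositions, and each changes the number of cycles by $\pm1$. Hence
\begin{equation}
z_{\mathcal D}+c=b+r-m-2h'\ ,\qquad h'\in\{0,1,2,\dots\}\ .
\label{euler}
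\end{equation}
Together with Eqs.~(\ref{order}) and (\ref{traces}), the power of $N$ in a term of $\G^{(\ell,s)}$ is
\begin{equation}
-\ell+(L+1-b-2h)+z_{\mathcal D}=s-(m+c-2)-2(h+h')\ .
\end{equation}
This is Eq.~(\ref{power}). Since $c\ge1$, a term of order $N^{-p}$ has $m-s\le p+1$ hard dipoles.

For the anomalous dimension the first orders read as follows, at any number of loops. The order $N^0$ is the familiar sum over single dipoles. The order $1/N$ consists of single swaps, each given by the subprocess of the two swapped dipoles. If these share a gluon, the swap turns it into a singlet, which the physical projection removes. All other swaps are given by the one function for $q\bar qq'\bar q'$. The order $1/N^2$ consists of a one-dipole correction, a diagonal two-dipole kernel and a cyclic reconnection of three dipoles.

The bound carries over to cross sections. An emission brings $g_s\propto N^{-1/2}$ in the amplitude and in its conjugate, and two flows with $n+s$ lines have an overlap of at most $N^{n+s}$. No kernel grows with $N$. A term of order $N^{-p}$ in a kernel therefore contributes at relative order $N^{-p}$ or beyond. Next-to-leading colour accuracy needs at most three hard dipoles per kernel, at every logarithmic order.

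\subsection{Selection rule}

\paragraph{Result 2.} \emph{Let $\rho\ne1$ move $m_0$ dipoles in $c_0$ disjoint cycles, so that it consists of $d=m_0-c_0$ swaps. Set $w_0=d+2(c_0-1)$. Then}
\begin{equation}
[\sigma\rho|\G^{(\ell,s)}|\sigma\rangle=
\begin{cases}0 & \text{if }\ \ell+s<w_0\ ,\\ \mathcal O(N^{s-w_0}) & \text{otherwise}\ .\end{cases}
\label{selection}
\end{equation}
\emph{For $s=0$, every cycle type and every $\ell\ge w_0$, there is a purely gluonic web which contributes at order $N^{-w_0}$.}

\medskip
The second line follows from Eq.~(\ref{power}), since $w(S,\rho)\ge m_0+c_0-2=w_0$. For the first line, note that a trace of length one gives $\tr(t^A)\T_i^A$, which is a number. We may delete such traces and their legs. There remain $r'\le r$ legs in $b'\le L+1$ traces. Eq.~(\ref{euler}) for the remaining operator gives
\begin{equation}
m_0+c_0\le m+c\le r'+b'\le r+L+1=\ell+s+2\ .
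\end{equation}
The webs which attain the bounds are constructed in App.~\ref{app:traces}.

Two disjoint swaps $(ab)(cd)$ thus first occur in the anomalous dimension at four loops, at order $1/N^4$. In the two-loop diagrams of \cite{PR} they occur at order $1/N^2$. There they belong to the iteration of the one-loop exchange, and they cancel when the exponent is formed.

\subsection{Leading terms in closed form}

For cyclically symmetric $\Omega$ define
\begin{equation}
\mathbf Q_r[\Omega]=\frac1r\sum_{i_1,\dots,i_r}\Omega_{i_1\dots i_r}\tr(t^{A_1}\cdots t^{A_r})\big(\T_{i_1}^{A_1}\cdots\T_{i_r}^{A_r}\big)_+\ .
\end{equation}
For this operator, Eq.~(\ref{master}) is a sum over the lengths of the lists and over the $(r-1)!$ cyclic orders of their slots.

Write the terms of $\G^{(\ell,0)}$ with $b=1$ and $h=0$ in Eq.~(\ref{traces}) as $\sum_rN^{1-r}\mathbf Q_r[\Omega^{(r)}]$. The kernel for a cycle of the dipoles $\alpha_y=(i_y,j_y)$ is then
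\begin{equation}
K_S\big((\alpha_1\cdots\alpha_m)\big)=N^{1-m}\sum_r\Omega^{(r)}\Big[\prod_{y=1}^m\big(e^{-\xi_{j_y}}e^{\xi_{i_y}}-1\big)\Big]+\mathcal O(N^{-1-m})\ ,
\label{planar}
\end{equation}
where $\Omega^{(r)}$ is contracted with the rank-$r$ part of the ordered tensor product.

Indeed, the leading term has $h=h'=0$, so every transposition in $\omega$ splits a cycle. Each list then lies within one trace, which implies $c\ge b$ and hence $b=1$. By Eq.~(\ref{euler}) there are $r-m$ cycles without a head. These must be the $r-m$ legs which are not heads, each of them fixed by $\omega\pi$. This determines $\pi$: it runs through each list backwards and visits the lists in the order of the cycle. Reversing the tensors in Eq.~(\ref{D}) gives Eq.~(\ref{planar}).

It follows that the number $p+1$ in Result~1 cannot be lowered. Take a tree web with $2p+2$ legs whose coefficient vanishes unless all its partons are different. It is absent from every process with at most $p$ colour lines. By Eq.~(\ref{planar}) with $m=p+1$, it contributes at order $N^{-p}$ for a generic coefficient.

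\section{Colour structures at next-to-next-to-leading order}
\label{sec:nnlo}

\subsection{Three loops, and loops with emissions}

The next-to-next-to-leading order requires $\ell+s\le3$. This covers three loops, two loops with one emission, one loop with two emissions, and three emissions. By Eq.~(\ref{order}) a web then has at most four legs. With two legs $W\propto\delta^{ab}$. With three legs $W\propto f^{abc}$, because the symmetric part of the quark triangle cancels by Furry's theorem. With four legs $W$ is a tree. Three operators therefore suffice, and we absorb the Casimir factors of internal loops into $\Omega$.

In an argument of $\Omega$, a letter $\alpha$ denotes contraction with $D_\alpha^{(1)}=\xi_i-\xi_j$. The letters $\alpha_1,\dots,\alpha_u$ now denote the successive tensor factors of $D_\alpha^{(u)}$. Any of the dipoles may be an emitted gluon. We quote kernels before the division by $N^\ell$, and those not listed vanish. The enumeration behind them is in App.~\ref{app:enum}.

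For $\frac12\sum_{i,j}\Omega_{ij}\T_i\cdot\T_j$ with symmetric $\Omega$, the kernels are
\begin{equation}
K_\alpha=\frac{N^2-1}{2N}\,\Omega(\alpha\alpha)\ ,\qquad
K_{\alpha\beta}\big((\alpha\beta)\big)=\Omega(\alpha\beta)\ ,\qquad
K_{\alpha\beta}(1)=-\frac1N\,\Omega(\alpha\beta)\ .
\label{two}
\end{equation}
Three-leg webs are of the form $\mathbf Q_3[\Omega]$ with totally antisymmetric $\Omega$. Setting $Y=\Omega(\alpha_2\alpha_1\beta)+\Omega(\alpha\beta_2\beta_1)$, we have
\begin{equation}
K_{\alpha\beta}\big((\alpha\beta)\big)=NY\ ,\qquad K_{\alpha\beta}(1)=-Y\ ,\qquad
K_{\alpha\beta\gamma}\big((\alpha\beta\gamma)\big)=\Omega(\alpha\beta\gamma)\ .
\label{three}
\end{equation}
Eqs.~(\ref{two}) and (\ref{three}) contain all connected structures of the second order.

Four-leg trees are of the form $\mathbf Q_4[\Omega]$. Since $f^{abe}f^{cde}=-\tr([t^a,t^b][t^c,t^d])$, their coefficients obey
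\begin{equation}
\Omega_{ijkl}=\Omega_{jkli}=\Omega_{ilkj}\ ,\qquad \Omega_{ijkl}+\Omega_{iklj}+\Omega_{iljk}=0\ .
\label{sym}
\end{equation}
In terms of
\begin{equation}
P=\Omega(\alpha_3\alpha_2\alpha_1\beta)+\Omega(\alpha_2\alpha_1\beta_2\beta_1)+\Omega(\alpha\beta_3\beta_2\beta_1)\ ,\qquad
R=\tfrac12\,\Omega(\alpha\beta\alpha\beta)\ ,
\end{equation}
their kernels are
\begin{equation}
\begin{aligned}
K_\alpha&=(N^3-N)\,\Omega(\alpha_4\alpha_3\alpha_2\alpha_1)\ ,\\
K_{\alpha\beta}\big((\alpha\beta)\big)&=N^2P+R\ ,\\
K_{\alpha\beta}(1)&=-N(P+R)\ ,\\
K_{\alpha\beta\gamma}\big((\alpha\beta\gamma)\big)&=N\big[\Omega(\alpha_2\alpha_1\beta\gamma)+\Omega(\alpha\beta_2\beta_1\gamma)+\Omega(\alpha\beta\gamma_2\gamma_1)\big]\ ,\\
K_{\alpha\beta\gamma}\big((\alpha\beta)\big)&=\tfrac12\big[\Omega(\alpha\beta\alpha\gamma)+\Omega(\beta\alpha\beta\gamma)-\Omega(\gamma\alpha\gamma\beta)\big]\ ,\\
K_{\alpha\beta\gamma\delta}\big((\alpha\beta\gamma\delta)\big)&=\Omega(\alpha\beta\gamma\delta)\ .
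\end{aligned}
\label{four}
\end{equation}
These formulae are exact in $N$. They hold for any masses, and also when dipoles share a gluon.

\subsection{The massless three-loop anomalous dimension}

For massless partons, the colour-dependent part of the anomalous dimension through three loops is \cite{ADG}
\begin{equation}
\G=-\frac{\hat\gamma_K}{2}\sum_{i<j}\hat\T_i\cdot\hat\T_j\ln\frac{-s_{ij}}{\mu^2}+\Big(\frac{\alpha_s}{4\pi}\Big)^3\mathbf\Delta\ ,
\end{equation}
where $\hat\gamma_K$ is the cusp anomalous dimension with the Casimir removed, and
\begin{multline}
\mathbf\Delta=16\hat f^{abe}\hat f^{cde}\Big\{\sum_{i<j<k<l}\Big[\hat\T_i^a\hat\T_j^b\hat\T_k^c\hat\T_l^d\,\mathcal F_{ij|kl}
+\hat\T_i^a\hat\T_k^b\hat\T_j^c\hat\T_l^d\,\mathcal F_{ik|jl}\\
+\hat\T_i^a\hat\T_l^b\hat\T_j^c\hat\T_k^d\,\mathcal F_{il|jk}\Big]
-C\sum_i\sum_{\substack{j<k\\ j,k\ne i}}\{\hat\T_i^a,\hat\T_i^d\}\hat\T_j^b\hat\T_k^c\Big\}\ .
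\end{multline}
Here $C=\zeta_5+2\zeta_2\zeta_3$ and $\mathcal F_{ik|jl}=F(1-z)-F(z)$. The variable $z$ is defined by $z\bar z=s_{ij}s_{kl}/(s_{ik}s_{jl})$ and $(1-z)(1-\bar z)=s_{il}s_{jk}/(s_{ik}s_{jl})$. In terms of single-valued harmonic polylogarithms, $F=\mathcal L_{10101}+2\zeta_2(\mathcal L_{001}+\mathcal L_{100})$. The function $\mathcal F_{ij|kl}$ is antisymmetric within each pair of labels and symmetric under exchange of the pairs.

Changing the normalisation gives a factor $1/8$. Expanding the structure constants into traces, we find $\mathbf\Delta=\mathbf Q_4[\Omega]$ with
\begin{equation}
\Omega_{ijkl}=-2\big(\mathcal F_{ij|kl}+\mathcal F_{il|kj}\big)\ ,\qquad \Omega_{iijk}=4C\ ,\qquad \Omega_{ijik}=-8C
\label{comp}
\end{equation}
for different $i,j,k,l$. Components with fewer than three different labels vanish. Eqs.~(\ref{four}) and (\ref{comp}) give every colour flow matrix element of $\mathbf\Delta$ at any multiplicity. In particular $K_\alpha=0$.

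Let us evaluate the two-dipole kernels for $\alpha=(i,j)$ and $\beta=(k,l)$ with four different partons. Here $P$ is the contraction of $\Omega$ with $e^{-\xi_j}e^{\xi_i}e^{-\xi_l}e^{\xi_k}$. The term with four different labels is $\Omega_{jilk}=\Omega_{ijkl}$. For each of the four choices of a doubled label, the three remaining terms add up to $\frac12(1-2)\,4C$. In $2R$ we find $4\Omega_{ikjl}$ and four terms $-2(-8C)$. Thus
\begin{equation}
P=\Omega_{ijkl}-8C\ ,\qquad R=2\,\Omega_{ikjl}+32C\ .
\label{PR}
\end{equation}
If the dipoles share one gluon, the same expansion gives $P=0$ and $R=24C$. If they share two, both vanish. The universal swap function of Sec.~\ref{sec:all} is, through three loops,
\begin{equation}
[\sigma(\alpha\beta)|\G|\sigma\rangle=\frac{\hat\gamma_K}{4}\ln\frac{(-s_{il})(-s_{jk})}{(-s_{ik})(-s_{jl})}
-2N^2\Big(\frac{\alpha_s}{4\pi}\Big)^3\big(\mathcal F_{ij|kl}+\mathcal F_{il|kj}+4C\big)+\mathcal O(N^{-3})\ .
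\end{equation}

When the outgoing partons $i$ and $j$ become collinear, $\mathcal F_{ij|kl}\to0$ and $\mathcal F_{ik|jl}\to4C$ \cite{ADGMW,BN}. So $\Omega_{ijkl}$ tends to $8C$ if two cyclically adjacent labels become collinear, and to $-16C$ if two opposite ones do. Eq.~(\ref{PR}) then gives
\begin{equation}
(P,R)\to
\begin{cases}
(0,\,0) & i\parallel j\ \text{ or }\ k\parallel l\ ,\\
(0,\,48C) & j\parallel k\ \text{ or }\ i\parallel l\ ,\\
(-24C,\,48C) & i\parallel k\ \text{ or }\ j\parallel l\ .
\end{cases}
\label{limits}
\end{equation}
The first line is a check of the colour algebra, since a collinear colour singlet has to decouple.

\subsection{Colour-diagonal elements}

We call a diagonal element a \emph{dipole sum} if, for fixed partons, it equals $\sum_\alpha\gamma(\alpha,\sigma(\alpha))$ for some function $\gamma$ which is independent of the flow.

\paragraph{Result 3.} \emph{Through two loops, $[\sigma|\G|\sigma\rangle$ is a dipole sum for any $N$ and any masses. The massless three-loop term is not a dipole sum, even if all partons are gluons.}

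\medskip
The vector $\Xi=\sum_\alpha D_\alpha^{(1)}$ is the sum of the $\xi_i$ of the quarks minus those of the antiquarks. It does not depend on $\sigma$. The diagonal two-dipole kernels of Eqs.~(\ref{two}) and (\ref{three}) add up to
\begin{equation}
-\frac1{2N}\Big[\Omega(\Xi\,\Xi)-\sum_\alpha\Omega(\alpha\alpha)\Big]\qquad\text{and}\qquad
-\sum_\alpha\Omega(\alpha_2\alpha_1\,\Xi)\ ,
\end{equation}
where we used $\Omega(\alpha_2\alpha_1\alpha)=0$. Both are dipole sums. The second is the diagonal three-parton correlation observed in \cite{PR}. It describes a single dipole in the fixed abelian field of the quarks and antiquarks.

At three loops, Eq.~(\ref{four}) gives $[\sigma|\mathbf\Delta|\sigma\rangle=-N\sum_{\alpha<\beta}(P+R)$. Choose four dipoles which end on eight different outgoing partons of any species. Let $\rho_1$ swap the first two and $\rho_2$ the last two. Any dipole sum cancels in the alternating sum of the diagonal elements for $\sigma$, $\sigma\rho_1$, $\sigma\rho_2$ and $\sigma\rho_1\rho_2$. For $\mathbf\Delta$, only the sixteen terms survive which pair a dipole from the first two with one from the last two.

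Now let the ends of each of the four dipoles of $\sigma$ become collinear, along directions $n_1,\dots,n_4$. By Eq.~(\ref{limits}), only the four terms from $\sigma\rho_1\rho_2$ remain. They have $\alpha=(n_1,n_2)$ or $(n_2,n_1)$, and $\beta=(n_3,n_4)$ or $(n_4,n_3)$. Letting $n_2\to n_3$ afterwards, the alternating sum tends to
\begin{equation}
-N\,(48+24+24+48)\,C=-144\,NC\ne0\ .
\end{equation}
By continuity it is non-zero on an open set of non-degenerate momenta.

\section{The evolution operator and its spectrum}
\label{sec:evol}

We now take $\G(t)=\sum_\ell(\alpha_sN)^\ell\G^{(\ell,0)}$, truncated at any loop order and continuous in the evolution variable $t$. The evolution operator solves $\partial_t\mathbf V=\G\mathbf V$ with $\mathbf V(0)=1$. It is an $n!\times n!$ matrix, but it inherits the cluster structure of $\G$.

\paragraph{Result 4.} \emph{(a) The matrix elements of $\mathbf V$ are}
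\begin{equation}
[\sigma\rho|\mathbf V|\sigma\rangle=\sum_{\mathcal B}\prod_{B\in\mathcal B}v_B(\rho|_B)\ ,
\label{polymer}
\end{equation}
\emph{where $\mathcal B$ runs over the partitions of the dipoles into $\rho$-invariant blocks. The factor $v_B$ depends only on the subprocess $B$, and $N^{w(B,\rho|_B)}v_B$ is an entire function of $1/N^2$.}

\emph{(b) Let $X$ be $\ln[\sigma|\mathbf V|\sigma\rangle$. Alternatively, assume that the large-$N$ eigenvalue of $\G$ belonging to $\sigma$ is non-degenerate, and let $X$ be the exact eigenvalue which continues it. Let $X_S$ be the same quantity for the subprocess $S$, with $X_\emptyset=0$. Then, as $N\to\infty$,}
\begin{equation}
X=\sum_S\phi_S\ ,\qquad \phi_S=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}X_{S'}=\mathcal O\big(N^{-2(|S|-1)}\big)\ .
\label{linked}
\end{equation}

\medskip
We first need an inequality. Suppose that the clusters $S_1,\dots,S_j$ are connected through their overlaps and have union $B$. If $\rho_y$ is a permutation of $S_y$, then
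\begin{equation}
\sum_yw(S_y,\rho_y)-w(B,\rho_1\cdots\rho_j)\in\{0,2,4,\dots\}\ .
\label{triangle}
\end{equation}
This is the triangle inequality for partitioned permutations \cite{CMSS}. It holds because $w(S,\rho)$ is the least number of transpositions which multiply to $\rho$ and connect $S$ \cite{GJ}, as the following count shows. With $m=|S|$, one can build the $c$ cycles from $m-c$ transpositions and connect them by $c-1$ further ones, each used twice. Conversely, $m-1$ of the transpositions must join separate components, and so lower the number of cycles. At least $c-1$ others must then raise it. Concatenating minimal factorisations gives the inequality, and the sign of the permutation gives the parity.

For (a), write $\G=\sum_S\mathbf K_S$, labelling clusters by their colour lines. The operator $\mathbf K_S$ depends on, and changes, only the partners of the lines in $S$. Operators with disjoint clusters therefore commute. In each term of the Dyson series, group the factors by the connected components of their clusters, and count untouched lines as blocks of size one. The sum over the relative orderings of different components factorises the time-ordered integrals, which gives Eq.~(\ref{polymer}). By Eqs.~(\ref{power}) and (\ref{triangle}), each term of $v_B$ is $N^{-w(B,\rho|_B)}$ times a polynomial in $1/N^2$. The Dyson series converges uniformly on bounded sets of $1/N$, which completes the proof.

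For (b) we use a linked-cluster argument \cite{Gold}. Multiply each $\mathbf K_S$ with $|S|\ge2$ by a parameter $\eta_S$. These operators vanish as $N\to\infty$, and the remainder of $\G$ is diagonal. So for small $|1/N|$ the Taylor series of $X$ in the $\eta_S$ converges uniformly at $\eta_S=1$.

Consider a monomial in the $\eta_S$, and set all other parameters to zero. If its clusters fall into two groups on disjoint lines, then $\G$ acts on the flows reachable from $\sigma$ as a sum of operators on independent tensor factors. In that case $X$ is additive, and the monomial is absent. If its clusters are connected with union $S$, its coefficient is the same as in the subprocess $S$. In the Dyson or Rayleigh--Schr\"odinger expansion, this coefficient is a sum of products of chains of kernels leading from $\sigma$ back to $\sigma$. The accompanying exponentials and energy denominators are of order $N^0$. By Eq.~(\ref{triangle}) the coefficient is suppressed by at least $w(S,1)=2|S|-2$ powers of $1/N$. Summing the monomials with union $S$ gives $\phi_S$, and inclusion and exclusion gives Eq.~(\ref{linked}).

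Through order $1/N^2$ we thus have, at any loop order and multiplicity,
\begin{equation}
[\sigma|\mathbf V|\sigma\rangle=\prod_\alpha V_\alpha\prod_{\alpha<\beta}\frac{V_{\alpha\beta}}{V_\alpha V_\beta}\ \big[1+\mathcal O(N^{-4})\big]\ .
\end{equation}
Here $V_\alpha$ is a one-dipole Sudakov factor, and $V_{\alpha\beta}$ is the diagonal element of a $2\times2$ evolution. This is close in spirit to the approximation of \cite{HP}, which solves the mixing of pairs of flows for the one-loop kernel. Eq.~(\ref{linked}) continues to all higher orders: the order $N^{-2p}$ needs matrices of size at most $(p+1)!$.

Eq.~(\ref{polymer}) is exact for every $N$ and has no energy denominators. Part (b) is a statement about large $N$. Near-degeneracies can prevent the convergence of the eigenvalue expansion at $N=3$ \cite{HP}, and we make no claim about that convergence.

\section{Conclusion and outlook}
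\label{sec:out}

Eq.~(\ref{master}) replaces the translation of individual diagrams into colour flows by one formula for all loop orders and all numbers of emitted gluons. Together with exponentiation, it shows that the order in $1/N$ bounds the number of dipoles which interact, whatever the number of loops. An evolution algorithm at next-to-leading colour therefore needs no new kinds of reconnection as the logarithmic accuracy is raised. It needs only better kernels for one, two and three hard dipoles. The diagonal elements first correlate two dipoles at three loops.

Our optimality statements concern colour structures. We have not shown that the corresponding kinematic coefficients are non-zero in QCD at every order. Natural next steps are to include real soft quark pairs, and to obtain the third-order coefficients in the cut form of \cite{PR}. These could then be inserted directly into Eqs.~(\ref{two}), (\ref{three}) and (\ref{four}).

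\appendix

\section{Details on the trace decomposition}
\label{app:traces}

\paragraph{Powers of $N$.} We write each structure constant as a difference of two traces. Each quark loop is already a trace. We call these objects nodes, and treat a bare gluon line as the single node $\tr(t^at^b)$. The graph of nodes and internal gluon lines is connected and has $L-q$ loops. We remove its internal lines with
\begin{equation}
\begin{aligned}
\tr(Ut^a)\tr(U't^a)&=\tr(UU')-\tfrac1N\tr U\,\tr U'\ ,\\
\tr(Ut^aU't^a)&=\tr U\,\tr U'-\tfrac1N\tr(UU')\ .
\end{aligned}
\end{equation}
For each term let $\nu$ be the number of traces, empty ones included, plus the explicit power of $N$. The first identity lowers $\nu$ by one. The second changes it by $\pm1$.

We start with the lines of a spanning tree. Each joins two different traces, so afterwards $\nu=1$. The remaining $L-q$ lines give $\nu=L-q+1-2h$ with $h\ge0$. Writing $n_f=(n_f/N)N$ raises this to $L+1-2h$. The extension by zero to $A=0$ replaces $t^A$ by $t^A-\tr(t^A)/N$ on each leg, which preserves $\nu$. A term with $b$ non-empty traces carries $N^{\nu-b}$. This proves Eq.~(\ref{traces}).

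\paragraph{Number of traces.} The $1/N$ term may be dropped on any line which ends on a structure constant, since $f^{ABC}$ vanishes when an index is $0$. Root the spanning tree at a quark loop, if there is one. The $1/N$ term can then occur only on those tree lines which join one of the other quark loops to its parent. So at most $\max(q,1)$ traces remain after the tree has been removed. Each of the other $L-q$ lines adds at most one, giving at most $L+1$ in total. The extension to $A=0$ adds only traces of length one.

\paragraph{Webs which attain the bounds of Result 2.} Let the cycles of $\rho$ have lengths $m_1,\dots,m_{c_0}\ge2$. The tree $\tr(t^{a_1}[t^{a_2},[\dots,t^{a_{m_1}}]\dots])$ contains $\tr(t^{a_1}\cdots t^{a_{m_1}})$ with coefficient one. Given a graph $W$, we add a gluon loop with $u\ge2$ new legs by forming
\begin{equation}
W'^{\,a\,b_1\dots b_u\dots}=\operatorname{Tr}\big(\operatorname{ad}t^a\operatorname{ad}t^e\operatorname{ad}t^{b_1}\cdots\operatorname{ad}t^{b_u}\big)\,W^{e\dots}\ .
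\end{equation}
The adjoint trace is a sum over all ways to divide its generators between two fundamental traces. The second trace has its generators in reverse order, each with a minus sign. Consider the terms of $W'$ in which the new legs alone form a trace and no trace has length one. They arise only if $a$ and $e$ share the other trace, and they are contained in
\begin{equation}
W^{a\dots}\,\big[\tr(t^{b_1}\cdots t^{b_u})+(-1)^u\tr(t^{b_u}\cdots t^{b_1})\big]\ .
\end{equation}
The bracket contains $\tr(t^{b_1}\cdots t^{b_u})$ with coefficient $2$ for $u=2$, and with coefficient $1$ otherwise.

Repeating this for $u=m_2,\dots,m_{c_0}$ gives a connected graph with $r=m_0$ and $L=c_0-1$, so that $\ell=w_0$. It contains $\tr_\rho$ with a non-zero coefficient independent of $N$. Attach its legs to $m_0$ different quarks. Then $\omega=1$ in Eq.~(\ref{master}), and each $\tr_\pi$ acts as the permutation $\pi$. After division by $N^\ell$, the matrix element is exactly of order $N^{-w_0}$. Each further gluon bubble raises $\ell$ by one and supplies one factor of $N$.

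\section{Enumeration of the three- and four-leg terms}
\label{app:enum}

The table evaluates Eq.~(\ref{master}) for the cyclic orders $\pi$ of the slots. Digits denote the slots of $\alpha$, and primed digits those of $\beta$. If all lists have length one, then $\rho=\pi$ and $z=0$.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Lengths & Cyclic orders & $\rho$ & $N^z$\\
\hline
$2+1$ & $(21\beta)$ & $(\alpha\beta)$ & $N$\\
 & $(12\beta)$ & $1$ & $1$\\
\hline
$2+1+1$ & $(21\beta\gamma)$ & $(\alpha\beta\gamma)$ & $N$\\
(also $\beta\leftrightarrow\gamma$) & $(12\beta\gamma)$ & $(\beta\gamma)$ & $1$\\
 & $(1\beta2\gamma)$ & $(\alpha\beta)$ & $1$\\
\hline
$3+1$ & $(321\beta)$ & $(\alpha\beta)$ & $N^2$\\
 & $(132\beta)$, $(213\beta)$ & $1$ & $N$\\
 & $(123\beta)$, $(231\beta)$, $(312\beta)$ & $(\alpha\beta)$ & $1$\\
\hline
$2+2$ & $(212'1')$ & $(\alpha\beta)$ & $N^2$\\
 & $(121'2')$, $(122'1')$, $(211'2')$ & $1$ & $N$\\
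 & $(11'22')$, $(12'21')$ & $(\alpha\beta)$ & $1$\\
\hline
$4$ & $(4321)$ & $1$ & $N^3$\\
 & the other five & $1$ & $N$\\
\hline
\end{tabular}
\end{center}
For three legs, antisymmetry gives Eq.~(\ref{three}). It also removes the one-dipole term, in which two labels necessarily coincide.

For four legs we use three consequences of Eq.~(\ref{sym}). The six cyclic orders of four slots sum to zero. So do any three orders related by a cyclic shift of three slots. Moreover $\Omega$ is symmetric in opposite slots, where $D^{(2)}$ may be replaced by its symmetric part $\frac12D^{(1)}\otimes D^{(1)}$. The four cases then simplify as follows.
\begin{itemize}
\item For $2+1+1$, the orders $(12\beta\gamma)$ and $(12\gamma\beta)$ sum to $-\frac12\Omega(\alpha\beta\alpha\gamma)$. The order $(1\beta2\gamma)$ gives $\frac12\Omega(\alpha\beta\alpha\gamma)$.
\item For $3+1$, the last row sums to zero, and the middle row to $-\Omega(\alpha_3\alpha_2\alpha_1\beta)$.
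\item For $2+2$, the last row sums to $R$, and the middle row to $-\Omega(\alpha_2\alpha_1\beta_2\beta_1)-R$.
\item For a single list, the other five orders sum to $-\Omega(\alpha_4\alpha_3\alpha_2\alpha_1)$.
\end{itemize}
Summing over the choice of the dipole with the longer list gives Eq.~(\ref{four}).

\end{document}
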